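\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{An elementary proof of the weak rate $(1+\alpha)/2$ for the
Euler--Maruyama scheme with H\"older drift}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Holland proved that the Euler--Maruyama scheme has weak rate
$(1+\alpha)/2-\varepsilon$ for uniformly elliptic SDEs with multiplicative
noise, when the drift and the test function are bounded and $\alpha$-H\"older.
We give a short, self-contained proof from It\^o's formula, Taylor's formula
and a Gronwall argument. The proof also removes the $\varepsilon$.
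\end{abstract}

\tableofcontents

\section{Introduction}

Let $(W_t)_{t\in[0,1]}$ be a Wiener process in $\R^d$, and fix
$\alpha\in(0,1)$ and $x_0\in\R^d$. Throughout, the drift $b:\R^d\to\R^d$ is a
bounded $\alpha$-H\"older function. The coefficient
$\sigma:\R^d\to\R^{d\times d}$ and its gradient are bounded, the gradient is
Lipschitz, and $a:=\sigma\sigma^T\geq\lambda I$ for some $\lambda>0$. The
equation
\begin{equation}\label{sde}
dX_t=b(X_t)\,dt+\sigma(X_t)\,dW_t,\qquad X_0=x_0,
\end{equation}
then has a unique strong solution on $[0,1]$ (see \cite{Ver}). We compare its
law with that of the Euler--Maruyama scheme
\begin{equation}\label{scheme}
dX^n_t=b(X^n_{\kappa(t)})\,dt+\sigma(X^n_{\kappa(t)})\,dW_t,\qquad X^n_0=x_0,
\end{equation}
where $n\geq1$ is an integer and $\kappa(t):=\lfloor nt\rfloor/n$.

\subsection{Literature}

For smooth data the weak rate is $1$, and Talay and Tubaro \cite{TT} gave an
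expansion of the error. For $\alpha$-H\"older coefficients, Mikulevi\v{c}ius
and Platen \cite{MP} obtained the rate $\alpha/2$. The error on the densities
was studied with parametrix expansions by Konakov and Mammen \cite{KMa} for
smooth coefficients, and by Konakov and Menozzi \cite{KMe} for H\"older ones.

In \cite{Hol} Holland showed that, under the assumptions above, the rate for
bounded $\alpha$-H\"older test functions is $(1+\alpha)/2-\varepsilon$ for
every $\varepsilon>0$. That proof uses Schauder estimates for the backward
Kolmogorov equation and a quadrature estimate for the drift. The latter is
derived from L\^e's stochastic sewing lemma \cite{Le}, a Malliavin calculus
bound of Butkovsky, Dareiotis and Gerencs\'er \cite{BDG}, estimates in
H\"older spaces of negative order, and Girsanov's theorem.

For additive noise there is another approach, based on Duhamel's formula and
Gronwall's lemma. Bencheikh and Jourdain \cite{BJ} used it to get rate $1/2$
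in total variation for bounded measurable drift. Fitoussi and Menozzi
\cite{FM} treated H\"older drift and additive stable noise, and in the
Brownian case they get rate $(1+\alpha)/2$ for the densities. The work closest
in method to this note is that of Jourdain and Menozzi \cite{JM}, who run the
Gronwall argument with test functions from the same space as the drift. For
additive Brownian noise and $\alpha$-H\"older drift they reach the higher order
$\min(1,\frac12+\alpha)$. These three papers rely on estimates for transition
densities, and their results do not cover multiplicative noise.

\subsection{On the method of proof}

We do not solve the Kolmogorov equation. We apply It\^o's formula to an
explicit Gaussian integral of the test function, which solves the equation up
to a defect. The defect is again an $\alpha$-H\"older test function, so the
weak error satisfies a linear integral inequality.

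Two of the ideas are borrowed. The Gaussian integral is the first term of
Levi's parametrix, and using it as a test function, with the defect absorbed
into the quantity being estimated, is the technique of Bass and Perkins
\cite{BP} for uniqueness of martingale problems. Treating the drift error as a
difference of laws at neighbouring times, and closing the estimate in the dual
of the space containing the drift, is the strategy of \cite{BJ,JM}.

What we add is to compare the scheme at time $t$ with the solution at
\emph{all} times in $[t,t+1/n]$ at once. The time regularity of the laws, which
in \cite{BJ,FM} is a separate estimate on densities, is then part of the same
integral inequality. As a result, the proof needs no information on the density
of either process, and none of the tools of \cite{Hol} listed above. It does not
invoke any result from the papers just discussed.

\subsection{Notation}

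\subsubsection{H\"older spaces}
For a function $f$ on $\R^d$ with values in a Euclidean space and for
$\beta\in(0,1]$, put
\[
\|f\|_{C^0}:=\sup_x|f(x)|,\qquad
\|f\|_{C^\beta}:=\|f\|_{C^0}+\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\beta},
\]
and $\|f\|_{C^2}:=\|f\|_{C^0}+\|\nabla f\|_{C^1}$. Thus, as in \cite{Hol},
$C^1$ consists of the bounded Lipschitz functions, and we have $b\in C^\alpha$
and $\sigma,a\in C^2$. The $C^\alpha$-norm is translation invariant and
submultiplicative, and $\|f\|_{C^\alpha}\leq3\|f\|_{C^1}$.

\subsubsection{Distances between laws}
For random vectors $\xi,\eta$ in $\R^d$ and $\beta\in(0,1]$, put
\[
d_\beta(\xi,\eta):=\sup\big\{|\E g(\xi)-\E g(\eta)|:\ g:\R^d\to\R,\
\|g\|_{C^\beta}\leq1\big\}.
\]
This satisfies the triangle inequality, and
$d_\beta(\xi,\eta)\leq\min(2,\E|\xi-\eta|^\beta)$. The distance $d_1$ is the one
called the Wasserstein metric in \cite{Hol}.

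\subsubsection{Shorthands}
We set
\[
h:=1/n,\qquad\gamma:=(1+\alpha)/2.
\]
For matrices, $A:A':=\sum_{i,j}A_{ij}A'_{ij}$. The centred Gaussian density
with covariance $A$ is
$p_A(z):=\det(2\pi A)^{-1/2}\exp(-\frac12z\cdot A^{-1}z)$. The symbol
$\lesssim$ denotes an inequality up to a constant factor that depends only on
$d,\alpha,\lambda,\|b\|_{C^\alpha}$ and $\|\sigma\|_{C^2}$.

\section{Main results}

The following statement contains \cite[Theorem 2.1]{Hol}, where the bound has
an additional factor $n^\varepsilon$.

\begin{theorem}\label{main}
There is a constant $N=N(d,\alpha,\lambda,\|b\|_{C^\alpha},\|\sigma\|_{C^2})$
such that, for all $g\in C^\alpha$ and $n\geq1$, the processes \eqref{sde} and
\eqref{scheme} satisfy
\[
|\E g(X_1)-\E g(X^n_1)|\leq N\|g\|_{C^\alpha}\,n^{-\frac{1+\alpha}{2}}.
\]
\end{theorem}

Since $d_1\leq3d_\alpha$, we also recover \cite[Theorem 2.2]{Hol}, again with
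$\varepsilon=0$.

\begin{theorem}
With the same constant, $d_1(X_1,X_1^n)\leq3Nn^{-\frac{1+\alpha}{2}}$ for all
$n\geq1$.
\end{theorem}

\section{Reduction to an integral inequality}

Given $g$ with $\|g\|_{C^\alpha}\leq1$, define for $s>0$
\begin{equation}\label{defu}
u_s(x):=\int_{\R^d}p_{sa(y)}(x-y)\,g(y)\,dy.
\end{equation}
The covariance is frozen at the integration variable, so derivatives in $s$ and
$x$ fall only on a Gaussian. Put
\begin{gather*}
G_s:=\tfrac12a:\nabla^2u_s-\partial_su_s,\qquad B_s:=b\cdot\nabla u_s,\\
R_s(x,y):=b(x)\cdot\big(\nabla u_s(y)-\nabla u_s(x)\big)
-\tfrac12\big(a(y)-a(x)\big):\nabla^2u_s(y).
\end{gather*}
By these definitions,
\[
-\partial_su_s(y)+\tfrac12a(x):\nabla^2u_s(y)+b(x)\cdot\nabla u_s(y)
=G_s(y)+B_s(x)+R_s(x,y).
\]
Let $0<t\leq t+\delta\leq1$ and $s=t-r$. For $(x,y)=(X^n_{\kappa(r)},X^n_r)$,
the left side is the drift of the process $r\mapsto u_{t-r}(X^n_r)$. For
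$x=y=X_{r+\delta}$, it is the drift of $r\mapsto u_{t-r}(X_{r+\delta})$, and
then $R_s$ vanishes. So It\^o's formula gives
\begin{align}
\E g(X^n_t)&=u_t(x_0)+\int_0^t\E\big[G_{t-r}(X^n_r)+B_{t-r}(X^n_{\kappa(r)})
+R_{t-r}(X^n_{\kappa(r)},X^n_r)\big]\,dr,\label{ito1}\\
\E g(X_{t+\delta})&=\E u_t(X_\delta)+\int_0^t\E\big[G_{t-r}(X_{r+\delta})
+B_{t-r}(X_{r+\delta})\big]\,dr.\label{ito2}
\end{align}
The passage to the endpoint $r=t$ is justified in Section~\ref{proofsection}.

We measure the error by
\[
D(t):=\sup\big\{d_\alpha(X^n_t,X_{t+\delta}):\ 0\leq\delta\leq h,\
t+\delta\leq1\big\},\qquad t\in[0,1].
\]
This function is bounded by $2$, and it is continuous because $X$ and $X^n$ are
continuous in $L_1$. Theorem~\ref{main} is the bound $D(1)\lesssim h^\gamma$.
In Section~\ref{estimatesection} we show that $G_s$ and $B_s$ belong to
$C^\alpha$ and that $R_s$ contributes $O(h^\gamma)$. In
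Section~\ref{proofsection} we subtract \eqref{ito2} from \eqref{ito1} and solve
the resulting inequality for $D$.

\section{Two elementary estimates}\label{estimatesection}

\begin{lemma}[Gaussian estimates]\label{gauss}
The function \eqref{defu} is smooth on $(0,\infty)\times\R^d$, and for
$s\in(0,1]$,
\begin{gather}
\|u_s-g\|_{C^0}\lesssim s^{\alpha/2},\qquad
\|\nabla^ku_s\|_{C^0}\lesssim s^{(\alpha-k)/2}\quad(k=1,2,3),\label{ubound}\\
\|G_s\|_{C^\alpha}+\|B_s\|_{C^\alpha}\lesssim s^{-1/2}.\label{GBbound}
\end{gather}
\end{lemma}

\begin{proof}
The values of $a$ lie in the compact convex set $K$ of symmetric matrices $A$
with $\lambda I\leq A\leq\|a\|_{C^0}I$. Every partial derivative of
$(A,z)\mapsto p_A(z)$ is $p_A(z)$ times a polynomial in $z$ and the entries of
$A^{-1}$. It is therefore $O(e^{-c|z|^2})$ uniformly in $A\in K$, where
$c:=1/(4\|a\|_{C^0})$. Since $p_{sA}(x)=s^{-d/2}p_A(x/\sqrt s)$, we may
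differentiate \eqref{defu} under the integral any number of times. Moreover,
$A\mapsto\nabla^kp_A(z)$ is bounded and Lipschitz on $K$ with constants
$O(e^{-c|z|^2})$. As $a,g\in C^\alpha$, the functions
\[
\Phi^k_z(y):=g(y)\,(\nabla^kp_{a(y)})(z)\qquad\text{satisfy}\qquad
\|\Phi^k_z\|_{C^\alpha}\lesssim e^{-c|z|^2},\qquad k=0,1,2,3.
\]
Differentiating \eqref{defu}, and then substituting $y=x-\sqrt s\,z$, we get
\begin{equation}\label{rep}
\nabla^ku_s(x)=s^{-k/2}\int_{\R^d}\Phi^k_z(x-\sqrt s\,z)\,dz.
\end{equation}
The integral in \eqref{rep} differs by $O(s^{\alpha/2})$ from
$\int\Phi^k_z(x)\,dz=g(x)\int\nabla^kp_{a(x)}(z)\,dz$, which equals $g(x)$ for
$k=0$ and vanishes for $k\geq1$. This proves \eqref{ubound}.

Taking $C^\alpha$-norms under the integral in \eqref{rep} gives
$\|\nabla u_s\|_{C^\alpha}\lesssim s^{-1/2}$, and hence the bound on $B_s$. For
$G_s$, the heat equation $\partial_sp_{sA}=\frac12A:\nabla^2p_{sA}$ and the same
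substitution give
\[
G_s(x)=\frac1{2s}\int_{\R^d}\big(a(x)-a(x-\sqrt s\,z)\big):
\Phi^2_z(x-\sqrt s\,z)\,dz.
\]
From $a(x)-a(x-v)=\int_0^1(v\cdot\nabla)a(x-\theta v)\,d\theta$ we see that
$\|a-a(\cdot-v)\|_{C^\alpha}\leq|v|\,\|\nabla a\|_{C^\alpha}$. Therefore
$\|G_s\|_{C^\alpha}\lesssim s^{-1}\int\sqrt s\,|z|\,e^{-c|z|^2}\,dz
\lesssim s^{-1/2}$.
\end{proof}

\begin{lemma}[One-step estimate]\label{onestep}
For $r\in[0,1]$ and $s\in(0,1]$,
\begin{equation}\label{Rpoint}
\big|\E R_s(X^n_{\kappa(r)},X^n_r)\big|
\lesssim\min\big(h^{1/2}s^{(\alpha-2)/2},\ h\,s^{(\alpha-3)/2}\big).
\end{equation}
Consequently, for $t\in(0,1]$,
\begin{equation}\label{Rint}
\int_0^t\big|\E R_{t-r}(X^n_{\kappa(r)},X^n_r)\big|\,dr\lesssim h^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
The increment $\xi:=X^n_r-X^n_{\kappa(r)}$ satisfies
\[
\E|\xi|^2\lesssim h,\qquad
\big|\E(\xi\,|\,X^n_{\kappa(r)})\big|=(r-\kappa(r))\,|b(X^n_{\kappa(r)})|
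\lesssim h.
\]
Write $y=x+v$. By \eqref{ubound} we have
$|R_s(x,y)|\lesssim s^{(\alpha-2)/2}|v|$, which gives the first bound in
\eqref{Rpoint}. For the second, split off the part of $R_s$ that is linear in
$v$,
\[
\ell_s(x)\cdot v:=b(x)\cdot\nabla^2u_s(x)v
-\tfrac12\big((v\cdot\nabla)a(x)\big):\nabla^2u_s(x).
\]
Here $|\ell_s|\lesssim s^{(\alpha-2)/2}\leq s^{(\alpha-3)/2}$, and what remains
is
\begin{align*}
R_s(x,y)-\ell_s(x)\cdot v
={}&b(x)\cdot\big[\nabla u_s(y)-\nabla u_s(x)-\nabla^2u_s(x)v\big]\\
&-\tfrac12\big[a(y)-a(x)-(v\cdot\nabla)a(x)\big]:\nabla^2u_s(x)\\
&-\tfrac12\big[a(y)-a(x)\big]:\big[\nabla^2u_s(y)-\nabla^2u_s(x)\big].
\end{align*}
By Taylor's formula and \eqref{ubound}, each of these three terms is
$O(s^{(\alpha-3)/2}|v|^2)$. Now take $x=X^n_{\kappa(r)}$ and $v=\xi$, and
condition on $X^n_{\kappa(r)}$ in the linear part. The two bounds on $\xi$ give
the second bound in \eqref{Rpoint}.

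Finally, the left side of \eqref{Rint} is at most a constant times
\[
h^{1/2}\int_0^hs^{(\alpha-2)/2}\,ds+h\int_h^\infty s^{(\alpha-3)/2}\,ds
=\Big(\frac2\alpha+\frac2{1-\alpha}\Big)h^\gamma.\qedhere
\]
\end{proof}

\section{Proof of the main result}\label{proofsection}

\begin{proof}[Proof of Theorem~\ref{main}]
We first justify \eqref{ito1} and \eqref{ito2}. Apply It\^o's formula for
$r\in[0,t']$ with $t'<t$. On this interval $\nabla u_{t-r}$ is bounded, so the
stochastic integrals have mean zero. Now let $t'\uparrow t$. The terminal values
converge because $u_{t-t'}\to g$ uniformly, $g$ is bounded and continuous, and
the paths are continuous. The time integrals converge by \eqref{GBbound} and
\eqref{Rint}.

Next we show that, for some positive constant $N_0\lesssim1$ and all
$t\in[0,1]$,
\begin{equation}\label{volterra}
D(t)\leq\frac{N_0h^\gamma}{\sqrt{t+h}}
+N_0\int_0^t\frac{D(r)+D(\kappa(r))}{\sqrt{t-r}}\,dr.
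\end{equation}
Let $0\leq\delta\leq h$ and $t+\delta\leq1$. If $t\leq h$, then $X^n_t$ and
$X_{t+\delta}$ are both within $O(\sqrt h)$ of $x_0$ in $L_2$. Hence
$D(t)\lesssim h^{\alpha/2}\lesssim h^\gamma(t+h)^{-1/2}$, and \eqref{volterra}
holds.

If $t>h$, subtract \eqref{ito2} from \eqref{ito1}. By It\^o's formula for the
fixed function $u_t$ and by \eqref{ubound}, the initial terms differ by
\[
|\E u_t(X_\delta)-u_t(x_0)|
\leq h\,\big\|\tfrac12a:\nabla^2u_t+b\cdot\nabla u_t\big\|_{C^0}
\lesssim h\,t^{(\alpha-2)/2}\lesssim\frac{h^\gamma}{\sqrt{t+h}}.
\]
By \eqref{Rint}, the integral of the $R$-term obeys the same bound. By
\eqref{GBbound}, the expectations of the $G$-terms and of the $B$-terms differ
by at most a constant times $(t-r)^{-1/2}$ times, respectively,
\begin{align*}
d_\alpha(X^n_r,X_{r+\delta})&\leq D(r),\\
d_\alpha(X^n_{\kappa(r)},X_{r+\delta})
&\leq d_\alpha(X^n_{\kappa(r)},X_r)+d_\alpha(X_r,X^n_r)
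+d_\alpha(X^n_r,X_{r+\delta})\leq D(\kappa(r))+2D(r).
\end{align*}
The last inequality uses $0\leq r-\kappa(r)\leq h$, and it is the reason for
allowing a time shift in the definition of $D$. Taking the supremum over $g$ and
$\delta$ proves \eqref{volterra}.

It remains to solve \eqref{volterra}, which we do with the usual exponential
weight. Put $\rho:=16\pi N_0^2$, and let $M$ be the smallest nonnegative number
such that
\[
D(t)\leq\frac{N_0h^\gamma}{\sqrt{t+h}}+Me^{\rho t}\qquad\text{for all }
t\in[0,1].
\]
It is finite because $D\leq2$. Since $\kappa(r)\leq r\leq\kappa(r)+h$, both
$D(r)$ and $D(\kappa(r))$ are at most $N_0h^\gamma r^{-1/2}+Me^{\rho r}$. Also,
for $t>0$,
\[
\int_0^t\frac{dr}{\sqrt{r(t-r)}}=\pi,\qquad
\int_0^t\frac{e^{\rho r}\,dr}{\sqrt{t-r}}\leq\sqrt{\frac\pi\rho}\,e^{\rho t}
=\frac{e^{\rho t}}{4N_0}.
\]
So the last term in \eqref{volterra} is at most
$(2\pi N_0^2h^\gamma+M/2)\,e^{\rho t}$. By minimality,
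$M\leq2\pi N_0^2h^\gamma+M/2$, that is, $M\leq4\pi N_0^2h^\gamma$. We conclude
that
\[
d_\alpha(X^n_1,X_1)=D(1)\leq\big(N_0+4\pi N_0^2e^\rho\big)\,
n^{-\frac{1+\alpha}2}.\qedhere
\]
\end{proof}

\begin{remark}
The argument involves only the marginal laws of $X$ and $X^n$ and the first two
moments of one Euler step. It bypasses the $L_p$ quadrature estimates of
\cite[Section 6]{Hol}, and does not reprove them.
\end{remark}

\end{document}
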